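\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\sph}{\mathbb{S}^{2n-1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Bad}{\mathcal{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\yyy}{\vec{y}}
\newcommand{\xxxi}{\vec{\xi}}
\newcommand{\av}[1]{\langle #1\rangle}

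\begin{document}

\title[Bilinear rough singular integrals]{A short dyadic proof of the bounds for bilinear rough singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B20, 42B25}

\begin{abstract}
Let $\LL_\Om$ be the bilinear singular integral given by a function $\Om\in L^q(\sph)$ of mean zero. He and Park proved that it maps $L^{p_1}\times L^{p_2}$ to $L^p$ when $1<p_1,p_2\le\infty$, $1/2<p<\infty$, $1/p=1/p_1+1/p_2$, and $q>\max(\frac43,\frac{p}{2p-1})$. We give a short, self-contained proof, in which $\frac43$ can be replaced by $1$ at no cost. One single-scale estimate and one Carleson packing condition handle all exponents simultaneously. The proof uses no wavelets, no Littlewood--Paley theory in $L^p$, no theory of smooth bilinear kernels, and no interpolation of multi-scale operators.
\end{abstract}

\maketitle

\section{Introduction}

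Calder\'on and Zygmund \cite{CZ} showed that a homogeneous kernel needs no smoothness to define a bounded operator on $L^p(\rn)$, $1<p<\infty$. It is enough that its restriction to the sphere has mean zero and lies in $L\log L$. For restrictions in $L^q$, $q>1$, Duoandikoetxea and Rubio de Francia \cite{DR} found a proof based on the Fourier decay of the dyadic pieces of the kernel.

The bilinear problem originates with Coifman and Meyer \cite{CM}. Given $\Om\in L^1(\sph)$ with $\int_{\sph}\Om\,d\sigma=0$, put $K(\yyy):=\Om(\yyy/|\yyy|)|\yyy|^{-2n}$ for $\yyy=(y_1,y_2)\in(\rn)^2\setminus\{0\}$, and define, initially for Schwartz functions,
$$
\LL_\Om(f_1,f_2)(x):=\mathrm{p.v.}\int_{(\rn)^2}K(\yyy)f_1(x-y_1)f_2(x-y_2)\,d\yyy .
$$
The estimate in question is
\begin{equation}\label{mainest}
\|\LL_\Om(f_1,f_2)\|_{L^p(\rn)}\le C\|\Om\|_{L^q(\sph)}\|f_1\|_{L^{p_1}(\rn)}\|f_2\|_{L^{p_2}(\rn)} .
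\end{equation}
Grafakos, He, and Honz\'ik \cite{GHH} proved it for $q=\infty$ and $1<p_1,p_2<\infty$. Grafakos, He, and Slav\'ikov\'a \cite{GHS} proved it for $q>4/3$ when $p_1,p_2\ge2$ and $p\le2$. The following theorem of He and Park contains both results.

\begin{theoremA}[\cite{HP}]
If $1<p_1,p_2\le\infty$, $1/2<p<\infty$, $1/p=1/p_1+1/p_2$, and $\max(\frac43,\frac p{2p-1})<q\le\infty$, then \eqref{mainest} holds for every $\Om\in L^q(\sph)$ of mean zero.
\end{theoremA}

Their proof splits the kernel in frequency and treats the low frequencies by bilinear Calder\'on--Zygmund theory. For the high frequencies it obtains decay from a wavelet expansion, proves weak-type and $BMO$ endpoint estimates, and interpolates.

Dosidis and Slav\'ikov\'a \cite{DS} added shifted square functions to this scheme and replaced $4/3$ by $1$ for finite $p_1,p_2$. Bhojak and Shrivastava \cite{BS} gave a self-contained proof in that range, with local Fourier series in place of wavelets; it retains the shifted square functions and the bilinear interpolation. For $p\ge1$, infinite $p_i$ included, Orlicz conditions on $\Om$ suffice; see Dosidis, Park, and Slav\'ikov\'a \cite{DPS} and Cen \cite{Cen}. Cao, Du, and Yabuta \cite{CDY} derived sparse bounds in the optimal open range from the decay estimates of \cite{DS,GHH}.

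The purpose of this paper is to give a simpler proof of Theorem A. We prove it in the following form. The statement is known from the works just cited, and our contribution is the argument.

\begin{theorem}\label{mainthm}
Let $1<p_1,p_2,q\le\infty$ and $1/2<p<\infty$ satisfy
$$
\frac1p=\frac1{p_1}+\frac1{p_2}\qquad\text{and}\qquad\frac1p+\frac1q<2 .
$$
Then \eqref{mainest} holds for every $\Om\in L^q(\sph)$ of mean zero, with $C=C(n,p_1,p_2,q)$.
\end{theorem}

Since $1/p+1/q<2$ means $q>\frac p{2p-1}$, this includes Theorem A.

We write the trilinear form of $\LL_\Om$ as a sum of forms, each attached to a dyadic cube and each vanishing whenever two of its arguments are constant. Every surviving term therefore contains the oscillations of two functions. These oscillations satisfy a Carleson packing condition, which allows us to sum absolute values over all cubes. The decay needed for the remaining summation comes from Plancherel's theorem and H\"older's inequality. The outcome is a bound by Hardy--Littlewood maximal functions, from which \eqref{mainest} follows in the same way for all exponents. Beyond textbook facts about dyadic cubes and the Fourier transform, we use only the maximal theorem and, at a single scale, the Riesz--Thorin theorem.

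Several ingredients have precedents. The telescoping of conditional expectations comes from dyadic proofs of the $T(1)$ theorem \cite{BCR,Fi}; see \cite{LMOV} for the bilinear case. The role of the $L^4$ norm of the multiplier was found in \cite{GHS}, and a discrete counterpart of our inequality \eqref{young} is used by Kato, Miyachi, and Tomita \cite{KMT}. Interpolation in $\Om$ appears in \cite{BS,CDY,DS}, and \cite{CDY} also uses different exponents for different combinations of good and bad functions. Our stopping cubes are modeled on sparse domination \cite{Ba,CCDO}. Reaching $p\le1$ by removing an exceptional set from the test function is a device from \cite{MTT}.

Section \ref{prelim} collects the tools. Section \ref{reduction} reduces the theorem to a trilinear inequality. In Section \ref{trilinear} this inequality is deduced from two propositions, which are proved in Section \ref{proofs}.

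\medskip

\textit{Notation.}
We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $n$ and the exponents. The dyadic cubes of side length $2^{-j}$ form the family $\DD_j$, and $\DD:=\bigcup_{j\in\bbz}\DD_j$. For a cube $Q$, we denote by $\ell(Q)$ its side length, by $\chi_Q$ its indicator, and by $3Q$ its concentric triple. The mean of $f$ on $Q$ is $f_Q$, and $\av{f}_{Q,r}:=|Q|^{-1/r}\|f\|_{L^r(Q)}$ for $1\le r\le\infty$. Finally, $r'$ is the conjugate exponent of $r$, and $\wh f(\xi):=\int f(x)e^{-2\pi ix\cdot\xi}dx$.

\section{Preliminaries}\label{prelim}

\subsection{Maximal inequality}
Let $\MM_rf(x):=\sup_{Q\ni x}\av{f}_{Q,r}$, the supremum being over all cubes with sides parallel to the axes. The Hardy--Littlewood theorem gives
\begin{equation}\label{HL}
\|\MM_rf\|_{L^p}\lesssim\|f\|_{L^p},\qquad 1\le r<p\le\infty .
\end{equation}

\subsection{Interpolation}
We need the multilinear Riesz--Thorin theorem in the following form.

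\begin{lemma}[{\cite[Theorem 4.4.1]{BL}}]\label{RT}
Let $X_0,\dots,X_3$ be finite measure spaces, and consider a bounded four-linear form on the product of the complex spaces $L^1(X_i)$. For $\theta\in[0,1]^4$ let $\NN(\theta)$ be its norm on $\prod_{i=0}^3L^{1/\theta_i}(X_i)$. Then
$$
\NN\big((1-\eta)\theta+\eta\tilde\theta\big)\le\NN(\theta)^{1-\eta}\NN(\tilde\theta)^{\eta},\qquad \theta,\tilde\theta\in[0,1]^4,\quad 0<\eta<1 .
$$
\end{lemma}

\subsection{Dyadic martingales}
Set $\EE_jf:=\sum_{Q\in\DD_j}f_Q\chi_Q$ and $\Delta_j:=\EE_{j+1}-\EE_j$. For $f\in L^r$, $1<r<\infty$, the functions $\EE_jf$ converge in $L^r$ to $f$ as $j\to\infty$ and to $0$ as $j\to-\infty$. The $\Delta_j$ are mutually orthogonal projections on $L^2$. The next two lemmas are standard, and we include their proofs.

\begin{lemma}\label{carleson}
Suppose that $a(Q)\ge0$ and $\sum_{Q\in\DD,\,Q\subset R}a(Q)\le A|R|$ for all $R\in\DD$. Then every measurable $F\ge0$ satisfies $\sum_{Q\in\DD}a(Q)\inf_QF\le A\int F$.
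\end{lemma}

\begin{proof}
It suffices to sum over a finite family of cubes. Among its members with $\inf_QF>t$, the maximal ones are disjoint subsets of $\{F>t\}$. Hence $\sum_{\inf_QF>t}a(Q)\le A|\{F>t\}|$. Integrate over $t>0$.
\end{proof}

\begin{lemma}\label{osc}
For $g\in L^2(\rn)$ and every integer $\nu\ge1$,
$$
\sum_{l\in\bbz}\sum_{Q\in\DD_l}\int_{3Q}|\EE_{l+\nu}g-g_Q|^2\lesssim\nu\|g\|_{L^2}^2 .
$$
\end{lemma}

\begin{proof}
The sum over $Q\in\DD_l$ equals $\sum_{e\in\{-1,0,1\}^n}\|\EE_{l+\nu}g-(\EE_lg)(\cdot-2^{-l}e)\|_{L^2}^2$. By orthogonality, $\sum_l\|\EE_{l+\nu}g-\EE_lg\|_{L^2}^2=\nu\|g\|_{L^2}^2$, so it remains to compare $\EE_lg=\sum_{j<l}\Delta_jg$ with its translates. The function $\Delta_jg$ is constant on each cube of $\DD_{j+1}$, and translation by $\pm2^{-l}e$ moves only a fraction $O(2^{j-l})$ of such a cube out of itself. Therefore
$$
\|\EE_lg-(\EE_lg)(\cdot-2^{-l}e)\|_{L^2}\lesssim\sum_{j<l}2^{(j-l)/2}\|\Delta_jg\|_{L^2} .
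$$
By Young's inequality on $\bbz$, the $\ell^2$ norm in $l$ of the right side is $O(\|g\|_{L^2})$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}: Reduction}\label{reduction}

Normalize $\|\Om\|_{L^q}=1$. For $\ga\in\bbz$ let $K^\ga$ be the restriction of $K$ to the annulus $2^{-\ga-2}<|\yyy|\le2^{-\ga-1}$, and define
$$
\La^\ga(f_1,f_2,f_3):=\int_{\rn}\int_{(\rn)^2}K^\ga(\yyy)f_1(x-y_1)f_2(x-y_2)f_3(x)\,d\yyy\,dx .
$$
We have $K^\ga(\yyy)=2^{2n\ga}K^0(2^\ga\yyy)$ and $\int K^\ga=0$. H\"older's inequality in $x$ gives
\begin{equation}\label{holder}
|\La^\ga(f_1,f_2,f_3)|\le\|K^0\|_{L^1}\prod_{i=1}^3\|f_i\|_{L^{1/\theta_i}}\qquad\text{if }\ \theta_i\ge0,\quad\theta_1+\theta_2+\theta_3=1 .
\end{equation}
The theorem rests on the following inequality.

\begin{proposition}\label{key}
Let $1<q\le\infty$ and $1<r_1,r_2,r_3<\infty$ satisfy
\begin{equation}\label{rcond}
\frac1q+\frac1{r_1}+\frac1{r_2}+\frac1{r_3}<2 .
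\end{equation}
Let $f_1,f_2,f_3\in L^3\cap L^\infty$, $G:=\MM_{r_1}f_1\cdot\MM_{r_2}f_2$, and $t>0$. If $f_3$ vanishes on $\{G>t\}$, then
$$
\sum_{\ga\in\bbz}|\La^\ga(f_1,f_2,f_3)|\lesssim\int_{\rn}\min(G,t)\,\MM_{r_3}f_3 .
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{mainthm}, assuming Proposition \ref{key}]
Choose finite exponents
$$
1<r_1<p_1,\qquad 1<r_2<p_2,\qquad s>\max(1,p),\qquad 1<r_3<s'
$$
for which \eqref{rcond} holds. This is possible because, as $r_1\to p_1$, $r_2\to p_2$, $s\to\max(1,p)$, and $1/r_3-1/s'\to0$, the sum $\sum_i1/r_i$ tends to $\max(1,1/p)<2-1/q$.

Let $f_1,f_2$ be Schwartz functions, and let $\LL^N$ be the operator with kernel $\sum_{|\ga|\le N}K^\ga$. Put $H:=\LL^N(f_1,f_2)$. Given a bounded measurable subset $S$ of $\{|H|>t,\ G\le t\}$, apply Proposition \ref{key} with $f_3=\chi_S\overline H/|H|$. By H\"older's inequality and \eqref{HL},
$$
t|S|\le\int Hf_3\lesssim\|\min(G,t)\|_{L^s}\|\MM_{r_3}\chi_S\|_{L^{s'}}\lesssim\|\min(G,t)\|_{L^s}|S|^{1/s'} .
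$$
Thus $|S|\lesssim t^{-s}\int\min(G,t)^s$. The measure of $\{G>t\}$ obeys the same bound, and hence so does that of $\{|H|>t\}$. Since $0<p<s$,
$$
\|H\|_{L^p}^p\lesssim\int_{\rn}\int_0^\infty t^{p-s-1}\min(G,t)^s\,dt\,dx=\Big(\frac1p+\frac1{s-p}\Big)\|G\|_{L^p}^p .
$$
Another use of H\"older's inequality and \eqref{HL} gives $\|G\|_{L^p}\lesssim\|f_1\|_{L^{p_1}}\|f_2\|_{L^{p_2}}$. As $\LL^N(f_1,f_2)\to\LL_\Om(f_1,f_2)$ pointwise, Fatou's lemma yields \eqref{mainest}.

For finite $p_1,p_2$ the operator extends to $L^{p_1}\times L^{p_2}$ by density. Suppose that $p_1=\infty$, so that $p=p_2>1$; the case $p_2=\infty$ is identical. Since $r_3<p'$, Proposition \ref{key} with $t>\sup G$ gives
$$
\sum_{\ga\in\bbz}|\La^\ga(f_1,f_2,f_3)|\lesssim\|f_1\|_{L^\infty}\|f_2\|_{L^p}\|f_3\|_{L^{p'}}
$$
for bounded, compactly supported functions. Truncating the $f_i$ and using dominated convergence in each term, as \eqref{holder} permits, we get the same inequality on all of $L^\infty\times L^p\times L^{p'}$. So $\LL^N(f_1,f_2)$ converges weakly in $L^p$ for all $f_1\in L^\infty$ and $f_2\in L^p$, and its limit satisfies \eqref{mainest}.
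\end{proof}

\section{Proof of Proposition \ref{key}}\label{trilinear}

Given $\mu\in\bbz$ and $Q\in\DD_l$, let $j,\ga$ be the integers determined by
$$
j-\ga=\mu,\qquad\min(j,\ga)=l .
$$
For locally integrable $f_1,f_2,f_3$ define
\begin{equation}\label{localform}
\begin{split}
\La_{\mu,Q}(f_1,f_2,f_3):={}&\La^\ga(\chi_Q\Delta_jf_1,\ \EE_{j+1}f_2,\ \EE_{j+1}f_3)\\
&+\La^\ga(\EE_jf_1,\ \chi_Q\Delta_jf_2,\ \EE_{j+1}f_3)\\
&+\La^\ga(\EE_jf_1,\ \EE_jf_2,\ \chi_Q\Delta_jf_3).
\end{split}
\end{equation}
If $f_i\in L^3$, the sum of these forms over $Q\in\DD_l$ is
$$
\La^\ga(\EE_{j+1}f_1,\EE_{j+1}f_2,\EE_{j+1}f_3)-\La^\ga(\EE_jf_1,\EE_jf_2,\EE_jf_3).
$$
Summed over $j$ with $\ga$ fixed, this telescopes to $\La^\ga(f_1,f_2,f_3)$, by \eqref{holder} with $\theta_i=1/3$. Hence
\begin{equation}\label{decomp}
\sum_{\ga\in\bbz}|\La^\ga(f_1,f_2,f_3)|\le\sum_{\mu\in\bbz}\sum_{Q\in\DD}|\La_{\mu,Q}(f_1,f_2,f_3)| .
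\end{equation}
The local forms have two properties.
\begin{enumerate}
\item[(a)] \emph{$\La_{\mu,Q}(f_1,f_2,f_3)$ depends only on the restrictions of the $\EE_{j+1}f_i$ to $3Q$.} Indeed, on the support of $K^\ga$ the points $x-y_1$, $x-y_2$, $x$ are within $2^{-\ga}\le\ell(Q)$ of each other, one of them lies in $Q$, and $3Q$ is a union of cubes of $\DD_j$.
\item[(b)] \emph{$\La_{\mu,Q}(f_1,f_2,f_3)=0$ if two of the $f_i$ are constant.} Two terms in \eqref{localform} vanish because $\Delta_j1=0$, and the remaining one because $\int K^\ga=0$.
\end{enumerate}

Our first proposition bounds a single local form.

\begin{proposition}\label{single}
Let $1<q\le\infty$ and $\theta_1,\theta_2,\theta_3\in[0,1)$, with $1/q+\theta_1+\theta_2+\theta_3<2$. There is an $\ep>0$, depending only on $n$ and these exponents, such that
$$
|\La_{\mu,Q}(f_1,f_2,f_3)|\lesssim2^{-\ep|\mu|}\,|Q|\,\|\Om\|_{L^q}\prod_{i=1}^3\av{f_i}_{3Q,1/\theta_i}.
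$$
\end{proposition}

The second concerns one function and does not involve the kernel. For $1<r<\infty$, a bounded function $f$ that is not almost everywhere zero, $Q\in\DD_l$, and an integer $\nu\ge1$, set
$$
m(Q):=\sup_{R\in\DD,\,R\supset Q}\av{f}_{3R,r},\qquad
a^\nu(Q):=\int_{3Q}\Phi_r\Big(\frac{|\EE_{l+\nu}f-f_Q|}{m(Q)}\Big),
$$
where $\Phi_r(z):=z^2$ for $0\le z\le1$ and $\Phi_r(z):=z^r$ for $z>1$. Note that
\begin{equation}\label{mM}
0<m(Q)\le\MM_rf(x)\qquad\text{for every }x\in3Q .
\end{equation}

\begin{proposition}\label{packing}
For every $R\in\DD$ we have $\sum_{Q\in\DD,\,Q\subset R}a^\nu(Q)\lesssim\nu|R|$, uniformly in $f$.
\end{proposition}

Granting these two propositions, we prove Proposition \ref{key}. We may assume that no $f_i$ vanishes almost everywhere. Let $m_i$ and $a_i^\nu$ be the quantities attached to $f_i$ and $r_i$. Fix $\mu$ and $Q\in\DD_l$, and put $\nu:=1+\max(\mu,0)$, so that $l+\nu=j+1$. We claim that, for some $\ep>0$,
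\begin{equation}\label{claim}
|\La_{\mu,Q}(f_1,f_2,f_3)|\lesssim2^{-\ep|\mu|}\,m_1(Q)m_2(Q)m_3(Q)\sum_{i=1}^3a_i^\nu(Q).
\end{equation}

Write
$$
\frac{\EE_{j+1}f_i}{m_i(Q)}=c_i+w_i=c_i+u_i+v_i,\qquad
c_i:=\frac{(f_i)_Q}{m_i(Q)},\quad u_i:=w_i\chi_{\{|w_i|\le1\}},\quad v_i:=w_i\chi_{\{|w_i|>1\}},
$$
and let $\beta:=|Q|^{-1}\sum_ia_i^\nu(Q)$. We have $|c_i|\lesssim1$ and $\av{w_i}_{3Q,r_i}\lesssim1$. Since $\Phi_r(z)\le1+z^r$, it follows that $\beta\lesssim1$. If $\beta=0$, then \eqref{claim} follows from (a) and (b), so let $\beta>0$. By the definition of $\Phi_{r_i}$,
\begin{equation}\label{ranges}
\av{h}_{3Q,1/\theta}\lesssim\beta^{\theta}\qquad\text{if}\qquad
\begin{cases}
h=c_i\ \text{ and }\ \theta=0,\ \text{ or}\\
h=u_i\ \text{ and }\ 0\le\theta\le1/2,\ \text{ or}\\
h=v_i\ \text{ and }\ 1/r_i\le\theta<1 .
\end{cases}
\end{equation}
By (a), $\La_{\mu,Q}(f_1,f_2,f_3)/\prod_im_i(Q)$ is the sum of the terms $\La_{\mu,Q}(h_1,h_2,h_3)$ with $h_i\in\{c_i,u_i,v_i\}$. By (b), we need only consider terms containing at most one $c_i$.

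For such a term, let each $\theta_i$ vary over the range that \eqref{ranges} allows for $h_i$. The sums $\theta_1+\theta_2+\theta_3$ fill an interval. Its least element is at most $\sum_i1/r_i<2-1/q$. It also contains a number $\ge1$, because two of the $\theta_i$ can be taken $\ge1/2$. Since $1<2-1/q$, we can choose the $\theta_i$, depending only on the exponents and the type of the term, so that
$$
1\le\theta_1+\theta_2+\theta_3<2-1/q .
$$
Proposition \ref{single} then bounds the term by a constant times $2^{-\ep|\mu|}|Q|\beta^{\theta_1+\theta_2+\theta_3}\lesssim2^{-\ep|\mu|}|Q|\beta$. There are finitely many types, so \eqref{claim} follows.

If $\La_{\mu,Q}(f_1,f_2,f_3)\ne0$, then by (a) the cube $3Q$ contains a point where $f_3\ne0$, and $G\le t$ at that point. For such $Q$, \eqref{mM} gives $m_1(Q)m_2(Q)\le t$ and
$$
m_1(Q)m_2(Q)m_3(Q)\le\inf_QF,\qquad F:=\min(G,t)\,\MM_{r_3}f_3 .
$$
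Now \eqref{claim}, Proposition \ref{packing}, and Lemma \ref{carleson} imply
$$
\sum_{Q\in\DD}|\La_{\mu,Q}(f_1,f_2,f_3)|\lesssim2^{-\ep|\mu|}(1+|\mu|)\int_{\rn}F .
$$
Summing over $\mu$ in \eqref{decomp} proves Proposition \ref{key}.\qed

\section{Proofs of Propositions \ref{single} and \ref{packing}}\label{proofs}

\begin{proof}[Proof of Proposition \ref{single}]
By translation and dilation we may take $Q=[0,1)^n$, and by (a) we may assume that the $f_i$ are supported in $3Q$. Each of the three terms in \eqref{localform} has the form $\La^\ga(h_1,h_2,h_3)$. Here $h_i$ depends linearly on $f_i$, is supported in $3Q$, is constant on the cubes of $\DD_{j+1}$, and satisfies $\|h_i\|_{L^r}\le2\|f_i\|_{L^r}$ for $1\le r\le\infty$. One of the three functions, say $h_k$, has mean zero on every cube of $\DD_j$.

\smallskip
\emph{The case $\mu<0$.} Here $j=0$ and $\ga=|\mu|$, so $\|h_i\|_{L^\infty}\lesssim\|f_i\|_{L^1}$. Since $\int K^\ga=0$,
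$$
\La^\ga(h_1,h_2,h_3)=\iint K^\ga(\yyy)\big[h_1(x-y_1)h_2(x-y_2)-h_1(x)h_2(x)\big]h_3(x)\,d\yyy\,dx .
$$
The bracket vanishes unless $x$ is within $2^{-\ga}$ of the boundary of a cube of $\DD_1$. Such points of $3Q$ form a set of measure $O(2^{-\ga})$. Hence the term is $O\big(2^{-|\mu|}\|\Om\|_{L^1}\prod_i\|f_i\|_{L^1}\big)$, which suffices.

\smallskip
\emph{The case $\mu\ge0$.} Here $\ga=0$ and $j=\mu$, and we do not use the cancellation of $\Om$. Regard $\La^0(h_1,h_2,h_3)$ as a four-linear form in $(\Om,f_1,f_2,f_3)$ on $\sph\times3Q\times3Q\times3Q$. For fixed $\mu$ it is bounded on the product of the $L^1$ spaces. Let $\NN(\theta)$ be its norm, as in Lemma \ref{RT}.

By \eqref{holder} and the trivial bound $|\La^0(h_1,h_2,h_3)|\le\|K^0\|_{L^\infty}\prod_i\|h_i\|_{L^1}$, we have $\NN(\theta)\lesssim1$ at each $\theta\in\{0,1\}^4$ with at most two nonzero coordinates. These are the vertices of
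$$
P:=\{\theta\in[0,1]^4:\ \theta_0+\theta_1+\theta_2+\theta_3\le2\},
$$
so $\NN\lesssim1$ on $P$ by Lemma \ref{RT}. By hypothesis, $(1/q,\theta_1,\theta_2,\theta_3)$ lies in $(1-\eta)P$ for some $0<\eta<1$. By Lemma \ref{RT} again, the norm at this point is $O(\NN(0)^\eta)$. It is therefore enough to prove
\begin{equation}\label{decay}
\NN(0)\lesssim2^{-\mu/(8n+8)} .
\end{equation}

Let $|\Om|,|f_1|,|f_2|,|f_3|\le1$. Plancherel's theorem in the variable $\yyy$ gives
$$
|\La^0(h_1,h_2,h_3)|\le\int_{(\rn)^2}|\wh{K^0}(\xxxi\,)|\,b_1b_2b_3\,d\xxxi,
$$
where $\xxxi=(\xi_1,\xi_2)$, $b_1:=|\wh{h_1}(\xi_1)|$, $b_2:=|\wh{h_2}(\xi_2)|$, and $b_3:=|\wh{h_3}(-\xi_1-\xi_2)|$. Any two of $\xi_1$, $\xi_2$, $-\xi_1-\xi_2$ can serve as coordinates, so H\"older's inequality yields
\begin{equation}\label{young}
\|b_1b_2b_3\|_{L^{4/3}}\le\big(\|b_1b_2\|_{L^2}\|b_2b_3\|_{L^2}\|b_3b_1\|_{L^2}\big)^{1/2}=\prod_{i=1}^3\|h_i\|_{L^2}\lesssim1 .
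\end{equation}
As in \cite{DR}, we have $\big|\int_{1/4}^{1/2}e^{-2\pi i\tau z}\frac{d\tau}\tau\big|\lesssim\min(1,|z|^{-1})\le|z|^{-1/2}$ for real $z$, and polar coordinates give
$$
|\wh{K^0}(\xxxi\,)|\lesssim\int_{\sph}|\omega\cdot\xxxi\,|^{-1/2}d\sigma(\omega)\lesssim|\xxxi\,|^{-1/2}.
$$
Since $\|\wh{K^0}\|_{L^2}\lesssim1$, the $L^4$ norm of $\wh{K^0}$ on $\{|\xxxi\,|>\rho\}$ is $O(\rho^{-1/4})$. By \eqref{young}, this region contributes $O(\rho^{-1/4})$.

On the other hand, $h_k$ has mean zero on cubes of side $2^{-\mu}$, so $|\wh{h_k}(\xi)|\lesssim2^{-\mu}|\xi|$. The other factors in the integral are bounded, so the region $|\xxxi\,|\le\rho$ contributes $O(2^{-\mu}\rho^{2n+1})$. The choice $\rho=2^{\mu/(2n+2)}$ proves \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{packing}]
Every dyadic $Q\subset R$ has $m(Q)\ge m(R)$, and so belongs to one of the families
$$
\QQ_k:=\{Q\in\DD:\ Q\subset R,\ \ 2^km(R)\le m(Q)<2^{k+1}m(R)\},\qquad k\ge0 .
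$$
We fix $k$ and show that $\sum_{Q\in\QQ_k}a^\nu(Q)\lesssim\nu2^{-k}|R|$, which is sufficient.

Put $\la:=3^n2^{k+1}m(R)$, and let $\Bad$ consist of the maximal dyadic cubes $J\subset3R$ with $\av{f}_{J,r}>\la$. We first observe that
\begin{equation}\label{small}
\text{if $Q\in\QQ_k\cup\{R\}$ and $J\in\Bad$ meets $3Q$, then $\ell(J)<\ell(Q)$ and $J\subset3Q$.}
\end{equation}
Indeed, if $\ell(J)\ge\ell(Q)$, then $J$ lies in the triple of the dyadic cube of side $\ell(J)$ containing $Q$. This gives $\av{f}_{J,r}\le3^nm(Q)<\la$, a contradiction.

In particular, the parent of each $J\in\Bad$ lies in $3R$, so $\int_J|f|^r\le2^n\la^r|J|$. Let $g$ be the good part of the Calder\'on--Zygmund decomposition: $g:=f_J$ on each $J\in\Bad$, and $g:=f\chi_{3R}$ elsewhere. Then $|g|\le2^n\la$ almost everywhere, and
\begin{equation}\label{CZ}
\la^{-2}\|g\|_{L^2}^2\lesssim\la^{-1}\int_{3R}|f|\lesssim2^{-k}|R|,\qquad
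\sum_{J\in\Bad}|J|\le\la^{-r}\int_{3R}|f|^r\lesssim2^{-k}|R| .
\end{equation}

Let $Q\in\QQ_k\cap\DD_l$, so that $m(Q)$ is comparable to $\la$, and set
$$
\Bad(Q):=\{J\in\Bad:\ J\subset3Q,\ \ 2^{-\nu}\ell(Q)<\ell(J)<\ell(Q)\}.
$$
By \eqref{small}, $f_Q=g_Q$, and $\EE_{l+\nu}f=\EE_{l+\nu}g$ on the part of $3Q$ outside the cubes of $\Bad(Q)$. On that part the argument of $\Phi_r$ in $a^\nu(Q)$ is $O(1)$, so we may use $\Phi_r(z)\lesssim z^2$. On a cube $J\in\Bad(Q)$ we use $\Phi_r(z)\le1+z^r$, together with $|f_Q|\lesssim\la$ and $\int_J|\EE_{l+\nu}f|^r\le\int_J|f|^r\lesssim\la^r|J|$. This gives
$$
a^\nu(Q)\lesssim\la^{-2}\int_{3Q}|\EE_{l+\nu}g-g_Q|^2+\sum_{J\in\Bad(Q)}|J| .
$$
A given $J$ belongs to $\Bad(Q)$ for at most $3^n\nu$ cubes $Q$. By Lemma \ref{osc} and \eqref{CZ},
\[
\sum_{Q\in\QQ_k}a^\nu(Q)\lesssim\nu\la^{-2}\|g\|_{L^2}^2+\nu\sum_{J\in\Bad}|J|\lesssim\nu2^{-k}|R| .\qedhere
\]
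\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} A. Barron, \emph{Weighted estimates for rough bilinear singular integrals via sparse domination}, New York J. Math. \textbf{23} (2017), 779--811.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.

\bibitem{BCR} G. Beylkin, R. Coifman, and V. Rokhlin, \emph{Fast wavelet transforms and numerical algorithms I}, Comm. Pure Appl. Math. \textbf{44} (1991), 141--183.

\bibitem{BS} A. Bhojak and S. Shrivastava, \emph{An alternate approach to bilinear rough singular integrals}, arXiv:2508.19181.

\bibitem{CZ} A. P. Calder\'on and A. Zygmund, \emph{On singular integrals}, Amer. J. Math. \textbf{78} (1956), 289--309.

\bibitem{CDY} M. Cao, B. Du, and K. Yabuta, \emph{Multi-scale analysis for multilinear operators}, arXiv:2610.16088.

\bibitem{Cen} X. Cen, \emph{Sharp logarithmic bounds and endpoint estimates for multilinear rough singular integral operators}, arXiv:2612.01785.

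\bibitem{CM} R. R. Coifman and Y. Meyer, \emph{On commutators of singular integrals and bilinear singular integrals}, Trans. Amer. Math. Soc. \textbf{212} (1975), 315--331.

\bibitem{CCDO} J. M. Conde-Alonso, A. Culiuc, F. Di Plinio, and Y. Ou, \emph{A sparse domination principle for rough singular integrals}, Anal. PDE \textbf{10} (2017), 1255--1284.

\bibitem{DPS} G. Dosidis, B. J. Park, and L. Slav\'ikov\'a, \emph{Bilinear rough singular integrals near the critical integrability via sharp Fourier multiplier criteria}, Trans. Amer. Math. Soc. (2026).

\bibitem{DS} G. Dosidis and L. Slav\'ikov\'a, \emph{Multilinear singular integrals with homogeneous kernels near $L^1$}, Math. Ann. (2024); arXiv:2212.00487.

\bibitem{DR} J. Duoandikoetxea and J. L. Rubio de Francia, \emph{Maximal and singular integral operators via Fourier transform estimates}, Invent. Math. \textbf{84} (1986), 541--561.

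\bibitem{Fi} T. Figiel, \emph{Singular integral operators: a martingale approach}, in Geometry of Banach Spaces (Strobl, 1989), London Math. Soc. Lecture Note Ser. \textbf{158}, Cambridge Univ. Press, 1990, 95--110.

\bibitem{GHH} L. Grafakos, D. He, and P. Honz\'ik, \emph{Rough bilinear singular integrals}, Adv. Math. \textbf{326} (2018), 54--78.

\bibitem{GHS} L. Grafakos, D. He, and L. Slav\'ikov\'a, \emph{$L^2\times L^2\to L^1$ boundedness criteria}, Math. Ann. \textbf{376} (2020), 431--455.

\bibitem{HP} D. He and B. J. Park, \emph{Improved estimates for bilinear rough singular integrals}, Math. Ann. (2023); arXiv:2104.14137.

\bibitem{KMT} T. Kato, A. Miyachi, and N. Tomita, \emph{Boundedness of bilinear pseudo-differential operators of $S_{0,0}$-type on $L^2\times L^2$}, arXiv:1901.07237.

\bibitem{LMOV} K. Li, H. Martikainen, Y. Ou, and E. Vuorinen, \emph{Bilinear representation theorem}, Trans. Amer. Math. Soc. \textbf{371} (2019), 4193--4214.

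\bibitem{MTT} C. Muscalu, T. Tao, and C. Thiele, \emph{Multi-linear operators given by singular multipliers}, J. Amer. Math. Soc. \textbf{15} (2002), 469--496.

\end{thebibliography}

\end{document}
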